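\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\setlist[enumerate]{label=(\arabic*)}

\title{A universality theorem for flag positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space of nonnegative realizations of a two-step flag positroid $(M,N)$, that is, of nested totally nonnegative subspaces with matroids $M$ and $N$. For flags of consecutive ranks, such a space is either empty or an open ball. We prove that in general it can have the homotopy type of any finite simplicial complex. We also prove that it is NP-hard to decide whether the space is nonempty, and PSPACE-hard to decide whether it is connected, even for positively oriented flag matroids. The arithmetic side of Mn\"ev's universality theorem does not carry over: rational points are dense in every one of these spaces.

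\textbf{keywords:} positroids, flag positroids, realization spaces, universality, NP-hardness
\end{abstract}

\section{Introduction}

A subspace of $\R^n$ is \emph{nonnegative} if its nonzero Pl\"ucker coordinates all have the same sign, and a \emph{positroid} is the matroid of such a subspace. By Mn\"ev's universality theorem \cite{Mnev}, the realization space of an oriented matroid can have the homotopy type of any finite simplicial complex. Positivity removes this behavior. Postnikov \cite{Pos} proved that the set $\Pi_M$ of nonnegative subspaces with a given positroid $M$ is an open ball, and that these balls are indexed by decorated permutations.

Much recent work aims to extend this theory to flags. As in \cite{CFGSZ}, we call a pair $(M,N)$ of positroids on $[n]$ a \emph{(two-step) flag positroid} if $M$ is a quotient of $N$. Oh \cite{Oh} asked for a combinatorial description of such pairs. Chen, Fei, Gao, Sun and Zhang \cite{CFGSZ}, building on \cite{BCT}, found one when $N$ is uniform. The flag analogue of the cell $\Pi_M$ is the \emph{nonnegative realization space}
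\[
\cR(M,N)=\{(V,W)\in\Pi_M\times\Pi_N: V\subseteq W\}.
\]
The nonempty spaces of this form are the matroid strata of the Pl\"ucker-nonnegative two-step flag varieties. In \cite{BEW,Ola,RY}, the name ``flag positroid'' is reserved for flags with a nonnegative realization. The following question combines problems raised by Boretsky, Eur and Williams \cite[Section 1]{BEW} and by Bloch and Karp \cite[Section 1.5]{BK}.

\begin{quest}\label{quest}
For which pairs is $\cR(M,N)$ nonempty, and what is its topology?
\end{quest}

The known answers resemble Postnikov's. If the ranks are consecutive, then every nonempty stratum is an open ball \cite{Rie,BK}, and nonemptiness can be read from Grassmann necklaces \cite{BEW} or from pipe dreams \cite{RY}. Flags of lattice path matroids always have nonnegative realizations \cite{BeK}. So do positively oriented flag matroids whose ranks are consecutive \cite{BEW} or equal to $(1,n-1)$ \cite{Ola}.

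Our main result shows that universality returns as soon as two positroids of arbitrary ranks are nested.

\begin{theorem}\label{thm:universal}
For every nonempty finite simplicial complex $\Delta$, there is a two-step flag positroid $(M,N)$ such that $\cR(M,N)$ is homotopy equivalent to $\Delta$.
\end{theorem}

Every semialgebraic set has the homotopy type of a finite complex, so Theorem~\ref{thm:universal} determines exactly which homotopy types occur. The first half of Question~\ref{quest} has no efficiently checkable answer unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given the decorated permutations of $M$ and $N$, it is NP-hard to decide whether $\cR(M,N)$ is nonempty, and PSPACE-hard to decide whether it is connected. Both statements hold even for flag positroids that are positively oriented and representable over $\R$.
\end{theorem}

It is asked in \cite[Question 1.6]{BEW} whether positive orientation is enough for nonnegative realizability. Theorem~\ref{thm:hard} says that, unless $\mathrm P=\mathrm{NP}$, no additional condition that can be checked in polynomial time turns it into a characterization.

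Both theorems come from one construction. Let $\Phi$ be a Boolean formula in conjunctive normal form (CNF) in the variables $x_1,\dots,x_m$. We always assume that $m\geq1$, that every variable occurs, and that no clause is empty. Reading the literal $x_j$ as the inequality $x_j>0$, and $\neg x_j$ as $x_j<0$, turns $\Phi$ into an open set $Y_\Phi\subseteq\R^m$.

\begin{theorem}\label{thm:formula}
From $\Phi$ one can compute, in polynomial time, the decorated permutations of a flag positroid $(M,N)$ such that
\begin{enumerate}
\item $\cR(M,N)$ is homeomorphic to $Y_\Phi\times\R^D$ for some $D$;
\item $(M,N)$ is positively oriented and representable over $\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The containment $V\subseteq W$ is a system of bilinear equations. We choose $M$ and $N$ so that most of these equations are absorbed by auxiliary parameters. The remaining ones transmit real numbers along chords of the circle $[n]$. Although positroids are planar objects, these chords may cross, so they can be wired like an arbitrary formula. This is a strong form of the non-locality that \cite[Remark 1.3]{CFGSZ} observed for the quotient relation.
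\end{remark}

Mn\"ev's theorem also produces oriented matroids that are realizable over $\R$ but not over $\Q$. Our last result shows that Theorem~\ref{thm:universal} cannot be strengthened in this direction.

\begin{theorem}\label{thm:rational}
For every two-step flag positroid $(M,N)$, the pairs of subspaces defined over $\Q$ are dense in $\cR(M,N)$.
\end{theorem}

Section~\ref{sec:prelim} collects the facts about positroids that we need. Section~\ref{sec:construction} builds the pair $(M,N)$ from a formula. Section~\ref{sec:space} computes its realization space and proves Theorems~\ref{thm:universal}, \ref{thm:hard} and~\ref{thm:formula}. Theorem~\ref{thm:rational} is proved in Section~\ref{sec:rational}.

\section{Preliminaries}\label{sec:prelim}

An \emph{interval} is an interval of a linearly ordered ground set. A \emph{cyclic interval} is an interval or the complement of one. For a subspace $V\subseteq\R^n$, the \emph{columns} $\bv_1,\dots,\bv_n\in V^*$ are the coordinate functionals. After choosing a basis of $V$, they become the columns of a matrix with row span $V$. For $X\subseteq[n]$, we write $\langle\bv_X\rangle$ for the span of the columns indexed by $X$, and $V[X]$ for the space of vectors of $V$ supported in $X$. Thus
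\[
\dim V[X]=\dim V-\rk([n]\setminus X).
\]

\subsection{Positroid cells and duality}

We use the following known results.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorems 3.5 and 6.5]{Pos}} Each cell $\Pi_M$ is homeomorphic to a positive orthant, by a rational parametrization defined over $\Q$.
\item \textup{\cite[Theorem 6]{Oh}} A matroid of rank $r$ is a positroid if and only if its bases are exactly the $r$-sets $X$ with $|X\cap J|\leq\rk(J)$ for all cyclic intervals $J$.
\item \textup{\cite[Lemma 1.11(ii)]{Karp}} Taking orthogonal complements for the form $\sum_i(-1)^iv_iu_i$ is a homeomorphism $\Pi_N\to\Pi_{N^*}$.
\item \textup{\cite[Section 5]{KLS}} The real subspaces that have the same rank as a positroid $M$ on every cyclic interval form a manifold of the same dimension as $\Pi_M$. By invariance of domain, $\Pi_M$ is open in this manifold.
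\end{enumerate}
\end{prop}

The ranks of the cyclic intervals determine the Grassmann necklace, and hence the decorated permutation, in polynomial time. By (3), we can replace $W$ by its complement $U$ and write
\begin{equation}\label{eq:orth}
\cR(M,N)\cong\Big\{(V,U)\in\Pi_M\times\Pi_{N^*}:\ \sum_{i=1}^n(-1)^i\,\bv_i\otimes\bu_i=0\Big\}.
\end{equation}

\begin{defin}\label{def:oriented}
A pair of positroids $(M,N)$ is \emph{representable over $\R$} if there are real subspaces $V\subseteq W$, not necessarily nonnegative, with matroids $M$ and $N$. It is \emph{positively oriented} if, for $V\in\Pi_M$, $U\in\Pi_{N^*}$ and all $v\in V$, $u\in U$, the numbers $(-1)^iv_iu_i$ either all vanish or take both signs.
\end{defin}

The second condition is the orthogonality form of the statement that the positive orientation of $M$ is a quotient of that of $N$; see \cite[Section 7.7]{OM}. Either condition implies that $(M,N)$ is a flag positroid.

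The following small example shows that $\cR(M,N)$ need not be a ball, even when $N$ is uniform.

\begin{eg}
Let $M$ be the rank $2$ positroid with parallel classes $12,34,56,78$, and let $N=U_{6,8}$. In \eqref{eq:orth}, both $V$ and $U$ have dimension $2$. Let $\chi(V)$ and $\chi(U)$ be the cross-ratios of their four odd columns.

Suppose that $\chi(V)=\chi(U)$. We can then choose coordinates in which all minors are nonnegative and $\bv_i$ is a positive multiple of $\bu_i$ for odd $i$. Applying the determinant to the equation in \eqref{eq:orth} gives $\sum_{i\text{ even}}\det(\bv_i,\bu_i)=0$. This is impossible, since every term is positive.

On the other hand, choose odd columns with positive minors and any two different cross-ratios. The four tensors $\bv_i\otimes\bu_i$ with $i$ odd then form a basis of $\R^2\otimes\R^2$. Put $\bv_{i+1}=\bv_i$, and let $\bu_{i+1}$ be a small positive rotation of $\bu_i$. The equation can now be solved by rescaling the odd columns of $V$ by factors close to $1$. So $\chi(V)-\chi(U)$ takes both signs on $\cR(M,N)$ and never vanishes, and $\cR(M,N)$ is disconnected.
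\end{eg}

\subsection{Building positroids}

The next three lemmas are elementary, and we include their proofs. For more on transversal positroids, see \cite{Mar}.

\begin{lemma}\label{lem:transversal}
If cyclic intervals $E_1,\dots,E_r$ have a system of distinct representatives, then their transversal matroid is a positroid.
\end{lemma}

\begin{proof}
Any union of the $E_e$ splits into maximal cyclic intervals. So by Hall's theorem, an $r$-set $X$ is a basis if and only if $|X\cap J|\geq|\{e:E_e\subseteq J\}|$ for every cyclic interval $J$. Passing to complements, the bases are cut out by upper bounds on cyclic intervals. Each of these bounds is at least the rank of its interval, so Proposition~\ref{prop:known}(2) applies.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $V\in\Pi_A$ and $\alpha,\beta>0$. Insert a new column in one of the following ways:
\begin{enumerate}
\item a zero column, anywhere;
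\item $\alpha\bv_i$ directly after $i$, where $i$ is not a loop;
\item $\alpha\bv_i+\beta\bv_{i+1}$ between $i$ and $i+1$, where $\{i,i+1\}$ is independent.
\end{enumerate}
The result is nonnegative, and its positroid $A'$ does not depend on $V,\alpha,\beta$. This gives a homeomorphism onto $\Pi_{A'}$ from $\Pi_A$, $\Pi_A\times\R_{>0}$ or $\Pi_A\times\R_{>0}^2$, respectively.
\end{lemma}

\begin{proof}
We treat (3), as the other cases are simpler. A maximal minor that uses the new column equals $\alpha\delta+\beta\delta'$, where each of $\delta,\delta'$ is zero or a maximal minor of $V$. This proves the first claim. Conversely, deleting the new column from a point of $\Pi_{A'}$ gives a point of $\Pi_A$. The new column forms a circuit with its two neighbors, so it equals $\alpha\bv_i+\beta\bv_{i+1}$ for unique nonzero $\alpha,\beta$. Cramer's rule, in a basis containing $i$ and $i+1$, expresses $\alpha$ and $\beta$ as ratios of Pl\"ucker coordinates. Hence they are positive and continuous.
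\end{proof}

\begin{lemma}\label{lem:signs}
Let $V$ be nonnegative, and let $I\subseteq J$ be nonempty intervals.
\begin{enumerate}
\item The subspace $V[J]$ is nonnegative.
\item For $i\in J\setminus I$, let $\bar\bv_i\in\langle\bv_J\rangle/\langle\bv_I\rangle$ be the class of $\bv_i$ if $i$ precedes $I$, and of $(-1)^{\rk(I)}\bv_i$ if $i$ follows $I$. Then the nonzero maximal minors of $(\bar\bv_i)_{i\in J\setminus I}$ all have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix a basis $T$ of $[n]\setminus J$. Up to a common factor, the Pl\"ucker coordinate of $V[J]$ at $S\subseteq J$ is that of $V$ at $S\cup T$. For (2), fix a basis $T$ of $I$ and a basis $T'$ of the contraction by $J$. Up to a common factor, the minor at $S\subseteq J\setminus I$ is the Pl\"ucker coordinate of $V$ at $S\cup T\cup T'$. The factors $(-1)^{\rk(I)}$ account for moving elements of $S$ past $T$.
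\end{proof}

\section{From formulas to positroids}\label{sec:construction}

\subsection{Weighted orthogonality}

We first replace the fixed signs in \eqref{eq:orth} by real weights, most of which are unrestricted. For loopless positroids $A,B$ on $[n]$ and a set $S\subseteq[n]$, define
\[
Z(A,B,S)=\Big\{(V,U,t)\in\Pi_A\times\Pi_B\times\R^n:\ \sum_{i=1}^n t_i\,\bv_i\otimes\bu_i=0,\ \ t_i<0\text{ for }i\in S\Big\}.
\]
Given $(V,U)\in\Pi_A\times\Pi_B$, define subspaces $\widehat V,\widehat U\subseteq\R^{4n}$ by the following columns:
\begin{equation}\label{eq:four}
\begin{array}{c|cccc}
&4i-3&4i-2&4i-1&4i\\\hline
\widehat V&\bv_i&0&a_i\bv_i&a_i'\bv_i\\
\widehat U&0&\bu_i&b_i\bu_i&b_i'\bu_i
\end{array}
\end{equation}
Here $a_i'=b_i'=0$ for $i\in S$, and all other parameters are positive. Let $M$ be the matroid of $\widehat V$, and let $N$ be the dual of the matroid of $\widehat U$.

\begin{lemma}\label{lem:weights}
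The matroids $M,N$ are positroids that depend only on $A,B,S$. The space $\cR(M,N)$ is homeomorphic to the product of $Z(A,B,S)$ with a Euclidean space.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:insert}, the array \eqref{eq:four} parametrizes $\Pi_M\times\Pi_{N^*}$ homeomorphically. The equation in \eqref{eq:orth} becomes $\sum_it_i\bv_i\otimes\bu_i=0$, where $t_i=a_i'b_i'-a_ib_i$. For $i\in S$, the map $(a_i,b_i)\mapsto(t_i,\log a_i)$ is a homeomorphism onto $\R_{<0}\times\R$. For $i\notin S$, the map
\[
(a_i,b_i,a_i',b_i')\longmapsto\big(t_i,\ \log a_i,\ \log a_i',\ \log(a_ib_ia_i'b_i')\big)
\]
is a homeomorphism onto $\R^4$.
\end{proof}

\subsection{Stations, gaps and wires}

Fix a formula $\Phi$. An \emph{occurrence} means an occurrence of a literal in a clause. The ground set $P$ is a row of \emph{stations}, each followed by a \emph{gap}. Elements of stations are called \emph{ports}. From left to right, the stations are as follows.

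\begin{itemize}
\item For each variable in turn, there is a \emph{source}, then a \emph{relay} and a \emph{splitter} for each occurrence of that variable, and then a \emph{sink}. A splitter has two ports. Sources, relays and sinks have one.
\item After all variables, there is a station for each clause. It has a \emph{literal port} for each occurrence in the clause, followed by one \emph{slack port}. The literal ports appear in the order opposite to that of their splitters.
\end{itemize}

A \emph{wire} joins a port, its \emph{tail}, to a later port, its \emph{head}. There are two kinds.

\begin{itemize}
\item From the first port of each source, relay and splitter, a \emph{short wire} runs to a port of the next station. If that station is a splitter, either of its two ports may be the head. We call this choice the \emph{switch} of the splitter. The switches are set in Lemma~\ref{lem:solve}.
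\item For each occurrence, a \emph{long wire} runs from the second port of its splitter to its literal port.
\end{itemize}

Long wires that end in the same clause are nested. Other long wires may cross.

Let $\cE$ be the set of all wires and all clauses, and put $r=|\cE|$. Each gap consists of $r$ consecutive \emph{blocks} of $r$ elements each. Let $S$ be the set of slack ports.

\begin{eg}
For $\Phi=(x_1)\wedge(\neg x_1)$, drawing each gap as a bar, the ground set is
\[
s\mid w_1\mid p_1\,p_1'\mid w_2\mid p_2\,p_2'\mid s'\mid q_1\,z_1\mid q_2\,z_2\mid.
\]
The short wires are $s\to w_1$, $w_1\to p_1$ or $p_1'$, $p_1\to w_2$, $w_2\to p_2$ or $p_2'$, and $p_2\to s'$. The long wires are $p_1'\to q_1$ and $p_2'\to q_2$. Here $S=\{z_1,z_2\}$ and $r=9$.
\end{eg}

To each $e\in\cE$ we attach an interval $A_e$ and a cyclic interval $B_e$:
\begin{align*}
A_e&=[p,q], & B_e&=P\setminus(p,q) &&\text{if $e$ is a wire with tail $p$ and head $q$},\\
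A_e&=C\cup G, & B_e&=P\setminus G &&\text{if $e$ is a clause whose station $C$ is followed by the gap $G$}.
\end{align*}
Each of these sets contains at least one gap, and contains every gap that it meets. The \emph{core} $I_e$ is the smallest interval containing all the gaps in $A_e$. It is a single gap unless $e$ is a long wire, in which case it contains at least two gaps.

\subsection{The positroid $A$}

Let $P^0\subseteq P$ consist of the first element of each block and all ports except those of relays. Put $A_e^0=A_e\cap P^0$. By inspection, these intervals of $P^0$ have distinct left endpoints and distinct right endpoints. Their transversal matroid $A^0$ is a positroid of rank $r$ by Lemma~\ref{lem:transversal}. It is loopless because the $A_e$ cover $P$.

Use Lemma~\ref{lem:insert}(2) to fill in each block as a class of parallel elements, and call the result $A^1$. The two neighbors of a relay port are independent in $A^1$, since they lie in blocks that can represent the incoming and the outgoing short wire. So we can insert all relay ports by Lemma~\ref{lem:insert}(3). The result is a loopless positroid $A$ on $P$. A point of $\Pi_A$ is a point of $\Pi_{A^1}$ together with positive numbers $\alpha_o,\beta_o$ for each occurrence $o$, where
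\begin{equation}\label{eq:relay}
\bv_w=\alpha_o\bv_{w-1}+\beta_o\bv_{w+1}\qquad\text{for the relay port $w$ of $o$.}
\end{equation}

Let $\nu(e)$ be the number of $f\neq e$ with $A_f^0\subseteq A_e^0$. It is zero unless $e$ is a long wire.

\begin{lemma}\label{lem:A}
Every $V\in\Pi_A$ has a basis $(v^e)_{e\in\cE}$, with $v^e$ supported in $A_e$, that has the following properties.
\begin{enumerate}
\item If $e$ is a short wire or a clause, then $v^e$ is unique up to scale and positive on all of $A_e$.
\item If $e$ is a long wire with tail $p$ and head $q$, then $v^e_p$ and $v^e_q$ are nonzero. Their ratio depends only on $V$ and has sign $(-1)^{\nu(e)}$.
\item For each gap $G$, the restrictions to $G$ of the vectors $v^e$ with $G\subseteq A_e$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $P^0$ is an isomorphism from $V$ to a point $V^0\in\Pi_{A^0}$. Let $J$ be a nonempty interval of $P^0$. Each $A_f^0\not\subseteq J$ has its left endpoint before $J$ or its right endpoint after $J$. Choosing such an endpoint for each $f$ gives distinct representatives outside $J$. Therefore
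\begin{equation}\label{eq:dim}
\dim V^0[J]=|\{f:A_f^0\subseteq J\}|.
\end{equation}
For $J=A_e^0$ this dimension is $\nu(e)+1$. It drops to $\nu(e)$ if we remove either endpoint of $J$, or both. So $V^0[A_e^0]$ contains a vector $v^e$ that is nonzero at both endpoints, and the ratio of these two entries is determined by $V^0$. The vectors $v^e$ start at distinct positions, so they form a basis. By \eqref{eq:relay}, the extension of $v^e$ to $P$ is supported in $A_e$.

For (1), the space $V^0[A_e^0]$ is a line, and it is nonnegative by Lemma~\ref{lem:signs}(1). For any $i\in A_e^0$, the set $(P^0\setminus A_e^0)\cup\{i\}$ has rank $r$, so $v_i^e\neq0$. Hence we may take $v^e$ positive on $A_e^0$, and its extension is positive on $A_e$.

For (2), choose a basis $T$ of the matroid of $V^0[(p,q)]$, so that $|T|=\nu(e)$. The Pl\"ucker coordinates of $V^0[A_e^0]$ at $T\cup\{p\}$ and $T\cup\{q\}$ are in the ratio $v_p^e:(-1)^{\nu(e)}v_q^e$. Now apply Lemma~\ref{lem:signs}(1).

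For (3), these restrictions span the projection of $V$ to $G$. As $|G\cap P^0|=r$, the dimension of this projection is the number of $e$ with $G\subseteq A_e$.
\end{proof}

We normalize $v^e$ to equal $1$ at the left endpoint of $A_e^0$. The entries mentioned in (1) and (2) are then continuous in $V$, because the dimensions in \eqref{eq:dim} are constant.

\subsection{The positroid $B$}

Let $B$ be the transversal matroid of $(B_e)_{e\in\cE}$. By Lemma~\ref{lem:transversal}, it is a positroid of rank $r$ on $P$. It is loopless because the $B_e$ cover $P$.

\begin{lemma}\label{lem:B}
In $B$, each block spans its gap. Moreover, let $I$ be an interval that begins with a gap and ends with a gap. Then $I$ is spanned by these end gaps, its rank is the number of $B_f$ that meet $I$, and $B/I$ is the transversal matroid of the $B_f$ that miss $I$.
\end{lemma}

\begin{proof}
The sets $B_f$ that meet a gap contain it, so they have distinct representatives in any one of its blocks. This proves the first claim. The complement of $B_f$ is an interval, so if $B_f$ meets $I$, then it contains an end gap of $I$. Thus all the $B_f$ that meet $I$ have distinct representatives in the end gaps. The remaining claims follow.
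\end{proof}

Put $\rho(e)=\rk_B(I_e)$, and let $B(e)=(B|A_e)/I_e$. The ground set $A_e\setminus I_e$ of this minor consists of ports.

\begin{lemma}\label{lem:minor}
The minors $B(e)$ are as follows.
\begin{enumerate}
\item If $e$ is a clause, then $B(e)$ is the uniform matroid of rank $1$ on its station.
\item If $e$ is a short wire leaving a splitter, then $B(e)$ is $U_{2,3}$, on the two ports of the splitter and the head of $e$.
\item If $e$ is any other wire, then $B(e)$ has rank $1$, and its non-loops are the tail and the head of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:B}, the minor $B(e)$ is presented by the nonempty sets $B_f\cap A_e$ with $B_f\cap I_e=\emptyset$. The index $f=e$ contributes the whole station if $e$ is a clause, and the tail and head if $e$ is a wire.

Suppose that some $f\neq e$ contributes. Then $f$ is not a clause, since the gap after a clause station is the core of that clause only. So $f$ is a wire that passes over $I_e$ and has an endpoint in $A_e\setminus I_e$. No wire starts in a clause station. Hence $e$ is also a wire, and the two wires start in the same station or end in the same station.

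\textbf{Case 1:} they end in the same station. Then they are nested long wires, and $f$ is the outer one. So neither endpoint of $f$ lies in $A_e$, a contradiction.

\textbf{Case 2:} they start in the same station. Then this station is a splitter with ports $p,p'$, the wire $e$ is short, and $f$ is long. If $q$ is the head of $e$, then $B(e)$ is presented by $\{p,q\}$ and $\{p,p'\}$. This matroid is $U_{2,3}$.
\end{proof}

\section{Realization spaces and hardness}\label{sec:space}

We now compute $Z(A,B,S)$. We first solve for the weights in the gaps, and then for the weights at the ports.

\subsection{Eliminating the gaps}

\begin{lemma}\label{lem:gaps}
Fix $(V,U)\in\Pi_A\times\Pi_B$. A choice of weights $t_i$ at the ports extends to a solution of $\sum_{i\in P}t_i\bv_i\otimes\bu_i=0$ if and only if
\begin{equation}\label{eq:port}
\sum_{i\in A_e\setminus I_e}t_i\,v_i^e\,\bu_i\in\langle\bu_{I_e}\rangle\qquad\text{for all }e\in\cE.
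\end{equation}
Moreover, let $Z'$ be the space of all $V$, $U$ and port weights that satisfy \eqref{eq:port} and are negative on $S$. Then $Z(A,B,S)$ is homeomorphic to the product of $Z'$ with a Euclidean space.
\end{lemma}

\begin{proof}
The basis $(v^e)$ identifies $V^*\otimes U^*$ with $\bigoplus_{e\in\cE}U^*$, sending $\bv_i\otimes\bu_i$ to $(v_i^e\bu_i)_e$. Consider one block of a gap $G$. Its columns $\bv_i$ are nonzero multiples of a single vector, and its columns $\bu_i$ span $\langle\bu_G\rangle$. So the tensors indexed by $G$ span
\[
\langle\bv_G\rangle\otimes\langle\bu_G\rangle=\bigoplus_{e:\,G\subseteq A_e}\langle\bu_G\rangle,
\]
where the equality is Lemma~\ref{lem:A}(3). By Lemma~\ref{lem:B}, the tensors of all gaps together span $\bigoplus_e\langle\bu_{I_e}\rangle$. Port weights extend if and only if their contribution lies in this space. Ports outside $A_e$ contribute zero to the $e$-th component, and ports in $I_e$ contribute elements of $\langle\bu_{I_e}\rangle$. This gives \eqref{eq:port}.

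The linear map from gap weights to $V^*\otimes U^*$ has constant rank $\sum_e\rho(e)$. Its kernels form a vector bundle over $\Pi_A\times\Pi_B$, which is trivial because the base is a Euclidean space. Each point of $Z'$ has a unique extension whose gap weights are orthogonal to the kernel, and this extension varies continuously. The product decomposition follows.
\end{proof}

\subsection{Solving the port equations}

Below, each $\kappa$ denotes a positive continuous function of $(V,U)$, not always the same one.

\begin{lemma}\label{lem:equations}
In the three cases of Lemma~\ref{lem:minor}, condition \eqref{eq:port} takes the following forms.
\begin{enumerate}
\item For a clause with slack port $z$: \ $-t_z=\sum_q\kappa_qt_q$, summed over its literal ports $q$.
\item For a short wire from a splitter $p<p'$ to $q$: \ $t_{p'}=-\kappa t_p$ \ and \ $t_q=(-1)^{\rho(e)}\kappa t_p$.
\item For any other wire from $p$ to $q$: \ $t_q=(-1)^{\rho(e)+\nu(e)+1}\kappa t_p$.
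\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:signs}(2) to $U$ and the intervals $I_e\subseteq A_e$. This gives vectors $\bar\bu_i$ that represent $B(e)$. The class of $\bu_i$ is $\bar\bu_i$ before the core and $(-1)^{\rho(e)}\bar\bu_i$ after it. In cases (1) and (3), the nonzero $\bar\bu_i$ are positive multiples of one another. In case (2), the three vectors have $2\times2$ minors of one sign, so their unique linear relation has signs $(+,-,+)$. The formulas now follow from the signs of the entries $v_i^e$ in Lemma~\ref{lem:A}.
\end{proof}

Let $x_j$ be the weight at the source of the $j$-th variable. Read from left to right, each equation in Lemma~\ref{lem:equations} determines exactly one new port weight. So the solutions of \eqref{eq:port} are parametrized by $x\in\R^m$. For an occurrence $o$, put $y_o=x_j$ if its literal is $x_j$, and $y_o=-x_j$ if its literal is $\neg x_j$. Let $\Omega=\Pi_{A^1}\times\Pi_B$, so that a pair $(V,U)$ is given by a point $\omega\in\Omega$ and the parameters in \eqref{eq:relay}.

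\begin{lemma}\label{lem:solve}
The switches can be set, in polynomial time, so that the slack port $z$ of every clause $C$ satisfies
\begin{equation}\label{eq:slack}
-t_z=\sum_{o\in C}c_o\,y_o,\qquad\text{where}\quad c_o=\kappa_o(\omega)\prod_{o'\preceq o}\frac{\beta_{o'}}{\alpha_{o'}}.
\end{equation}
Here $\kappa_o$ is a positive continuous function on $\Omega$, and $o'$ runs over $o$ and the earlier occurrences of the same variable.
\end{lemma}

\begin{proof}
The numbers $\rho(e)$ do not depend on the switches, since they depend only on which gaps lie in which $B_f$. The same holds for $\nu(e)$. Indeed, a wire that ends in a splitter lies inside a long wire exactly when it starts after the tail of that long wire. So the signs in Lemma~\ref{lem:equations} can be computed before the switches are set.

Consider an occurrence $o$ of the $j$-th variable. The wire entering its splitter makes the weight at its head a nonzero multiple of $x_j$. The sign of the multiplier depends only on earlier switches. The two ports of the splitter carry weights of opposite signs. So the two settings of this switch give opposite signs to the multiplier at the second port, and hence at the literal port of $o$. Working from left to right, we set each switch so that the weight at the literal port of $o$ is a positive multiple of $y_o$.

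It remains to track $\alpha_o$ and $\beta_o$. They affect only the column of the relay port $w$ of $o$. This port appears in \eqref{eq:port} only for the short wire $e$ entering it and the short wire $f$ leaving it. By \eqref{eq:relay}, we have $v_w^e=\alpha_ov_{w-1}^e$ and $v_w^f=\beta_ov_{w+1}^f$. So the dependence on these parameters is a factor $\alpha_o^{-1}$ on entering the relay and a factor $\beta_o$ on leaving it. All other coefficients depend only on $\omega$, which gives \eqref{eq:slack}.
\end{proof}

The inequalities $t_z<0$ now form a linear system whose coefficients have prescribed signs and arbitrary magnitudes. The link between such systems and satisfiability goes back to Klee, Ladner and Manber \cite{KLM}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Set the switches as in Lemma~\ref{lem:solve}, and let $M,N$ be the positroids that Lemma~\ref{lem:weights} attaches to $A,B,S$.

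\textbf{The realization space.} By Lemmas~\ref{lem:weights} and~\ref{lem:gaps}, it suffices to study $Z'$. The formulas for the $c_o$ are triangular in the $\beta_o$. So we may use the $c_o$ as free positive coordinates in place of the $\beta_o$. The coordinates $\omega$ and $\alpha_o$ are then unconstrained and form a Euclidean factor. Writing $c_o=\exp(\gamma_o)$, we are left with
\[
T=\Big\{(x,\gamma):\ h_C:=\sum_{o\in C}y_o\exp(\gamma_o)>0\ \text{ for every clause }C\Big\}.
\]
Every $(x,\gamma)\in T$ has $x\in Y_\Phi$.

Fix $x\in Y_\Phi$ and a clause $C$. Put $y_C=(y_o)_{o\in C}$ and $\gamma_C=(\gamma_o)_{o\in C}$. The vector $y_C$ has a positive entry. As $\gamma_C$ moves along a line with direction $y_C$, the function $h_C$ has derivative $\sum_oy_o^2\exp(\gamma_o)>0$. It tends to $+\infty$ at one end of the line, and to $0$ or $-\infty$ at the other. Let $\gamma_C^\perp$ be the orthogonal projection of $\gamma_C$ to the hyperplane $y_C^\perp$. Then
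\[
\gamma_C\longmapsto\gamma_C^\perp+(\log h_C)\,y_C
\]
is a bijection from $\{h_C>0\}$ to $\R^C$. Different clauses use disjoint sets of coordinates $\gamma_o$. So these maps combine to a continuous bijection $T\to Y_\Phi\times\R^\ell$, where $\ell$ is the number of occurrences. Both sides are open in $\R^{m+\ell}$, so this is a homeomorphism by invariance of domain. This proves (1).

\textbf{Representability.} Take $x=(1,\dots,1)$, and choose the $c_o$ so that no slack weight is zero. By Lemma~\ref{lem:gaps}, we get a solution of $\sum_it_i\bv_i\otimes\bu_i=0$. In \eqref{eq:four}, choose $a_i'b_i'-a_ib_i=t_i$ for $i\notin S$, and $a_ib_i=|t_i|$ for $i\in S$. Negate column $4i-1$ of $\widehat V$ for each $i\in S$ with $t_i>0$. The matroids do not change, and the equation in \eqref{eq:orth} now holds. Thus $(M,N)$ is representable over $\R$. In particular, it is a flag positroid.

\textbf{Positive orientation.} Let $v\in V$ and $u\in U$. The four elements over $i$ contribute
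\[
0,\quad 0,\quad -a_ib_iv_iu_i,\quad a_i'b_i'v_iu_i
\]
to the list in Definition~\ref{def:oriented}. Both signs occur if $v_iu_i\neq0$ for some $i\notin S$. So we assume that $v_iu_i=0$ for all $i\notin S$, and we show that the same holds on $S$.

Write $v=\sum_e\lambda_ev^e$. We claim that if $\lambda_e\neq0$, then $u$ vanishes on $I_e$. Let $G\subseteq A_e$ be a gap. By Lemma~\ref{lem:A}(3), $v$ is nonzero somewhere on $G$, and hence everywhere on some block of $G$. So $u$ vanishes on that block. The claim now follows from Lemma~\ref{lem:B}.

Suppose that $v_zu_z\neq0$ for the slack port $z$ of a clause $C$. Every $e\neq C$ with $z\in A_e$ has $z\in I_e$, so $\lambda_e=0$ by the claim. Therefore $\lambda_C\neq0$, and $u$ vanishes on the gap after the station. By Lemma~\ref{lem:minor}(1), $u$ is nonzero at every port of the station. So $v_q=0$ at a literal port $q$ of $C$. Since $v_q^C\neq0$, some long wire $e$ has $q\in A_e$ and $\lambda_e\neq0$. Then $u$ also vanishes on the gap before the station. By Lemma~\ref{lem:B}, it vanishes on the station itself, a contradiction. This proves (2).

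\textbf{Running time.} We have $|P|=O(r^3)$. It suffices to compute the ranks of cyclic intervals in $A$ and $B$. Ranks in $B$, $A^0$ and $A^1$ are found by bipartite matching. In $A$, a relay port in the interior of a cyclic interval can be dropped without changing the rank. At most two relay ports remain. We may take their parameters to be generic, so by multilinearity the rank is the maximum over the ways of replacing each of them by one of its neighbors.
\end{proof}

\subsection{Universality and hardness}

Solution spaces of Boolean formulas are known to be topologically universal; see \cite{SW}. We give a direct argument for the sets $Y_\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $[m]$ be the vertex set of $\Delta$, and put
\[
\Phi=(x_1\vee\dots\vee x_m)\ \wedge\bigwedge_{\emptyset\neq\sigma\subseteq[m],\ \sigma\notin\Delta}\ \bigvee_{j\in\sigma}\neg x_j.
\]
Then $x\in Y_\Phi$ if and only if some coordinate of $x$ is positive and $\{j:x_j\geq0\}$ is a face of $\Delta$. The open sets $O_j=\{x\in Y_\Phi:x_j>0\}$ cover $Y_\Phi$. For nonempty $\tau\subseteq[m]$, the set $\bigcap_{j\in\tau}O_j$ is empty unless $\tau\in\Delta$. If $\tau\in\Delta$, it is star-shaped about the point with coordinates $1$ on $\tau$ and $-1$ elsewhere. By the nerve theorem \cite[Corollary 4G.3]{Hat}, $Y_\Phi$ is homotopy equivalent to $\Delta$. Now apply Theorem~\ref{thm:formula}.
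\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The set $Y_\Phi$ is nonempty if and only if $\Phi$ is satisfiable. So Theorem~\ref{thm:formula} gives NP-hardness.

The \emph{solution graph} of $\Phi$ has the satisfying assignments as vertices, and two of them are adjacent if they differ in one variable. Deciding whether this graph is connected is PSPACE-complete for CNF formulas \cite{GKMP}. We may assume that no clause contains both a variable and its negation. Since $Y_\Phi$ is open, removing the points with two or more zero coordinates does not change its set of components. What remains consists of the open orthants of the satisfying assignments and the walls between adjacent ones. So the components of $Y_\Phi$ correspond to those of the solution graph, and Theorem~\ref{thm:formula} applies again.
\end{proof}

\section{Rational realizations}\label{sec:rational}

We prove Theorem~\ref{thm:rational} by turning the equation in \eqref{eq:orth} into a closed sequence of complete flags. This is a higher-rank version of Hodges' momentum twistors \cite{Hod}. We approximate the sequence by following its position relative to one fixed flag, which is the idea behind Deodhar's decomposition \cite{Deo}.

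\subsection{Closed sequences of flags}

The \emph{relative position} of two complete flags $H,H'$ in $\R^d$ is the array of numbers $\dim(H_a\cap H'_b)$, or equivalently a permutation of $[d]$. The flags are \emph{$a$-adjacent} if they differ exactly in dimension $a$. We use two standard properties of the Bruhat decomposition.

First, let $s_{a_1}\cdots s_{a_q}$ be a reduced word. Two flags have this relative position if and only if they are joined by a chain whose $j$-th step is an $a_j$-adjacency.

Second, fix flags $K,H$ and an index $a$. The flags equal or $a$-adjacent to $H$ form a projective line. All of them have the same position relative to $K$, except for one \emph{special} flag. Its $a$-dimensional member is
\begin{equation}\label{eq:special}
H_{a-1}+(H_{a+1}\cap K_b),\qquad\text{where $b$ is minimal with }H_{a+1}\cap K_b\not\subseteq H_{a-1}.
\end{equation}
The index $b$ and the two positions that occur depend only on $a$ and the relative position of $K$ and $H$.

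\begin{lemma}\label{lem:closed}
Let $H^0,H^1,\dots,H^s=H^0$ be complete flags in $\R^d$. Arbitrarily close to them there are rational flags $\widetilde H^0,\widetilde H^1,\dots,\widetilde H^s=\widetilde H^0$ whose consecutive pairs have the same relative positions.
\end{lemma}

\begin{proof}
By the first property, we may remove repetitions and insert chains, and so assume that consecutive flags are adjacent. By induction on $j$, we construct a sequence of rational flags $\widetilde H^j$ converging to $H^j$. We require that, eventually, $(\widetilde H^0,\widetilde H^j)$ has the same relative position as $(H^0,H^j)$. For $j=0$, take any rational sequence converging to $H^0$.

Suppose that $H^j$ is $a$-adjacent to $H^{j-1}$. We choose $\widetilde H^j$ on the corresponding projective line through $\widetilde H^{j-1}$, which is defined over $\Q$. By \eqref{eq:special}, its special flag for $\widetilde H^0$ is rational and converges to the special flag for $H^0$. If $H^j$ is special, choose this flag. Otherwise choose any rational points converging to $H^j$; eventually they are not special. In both cases $\widetilde H^j\neq\widetilde H^{j-1}$ eventually, and the position relative to $\widetilde H^0$ is the required one. For $j=s$, this position forces $\widetilde H^s=\widetilde H^0$.
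\end{proof}

\subsection{Density of rational points}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $(V,U)$ satisfy \eqref{eq:orth}, and choose coordinates so that $\bv_i\in\R^k$ and $\bu_i\in\R^l$. If $k=0$ or $l=0$, the theorem follows from Proposition~\ref{prop:known}(1). So assume that $k,l\geq1$, and read indices modulo $n$. Let $F^i$ be the complete flag formed by the spans of the initial segments of $\bv_i,\bv_{i+1},\dots,\bv_{i-1}$. Define $G^i$ from the $\bu_j$ in the same way. Put
\[
\phi_i=\sum_{j=1}^i(-1)^j\,\bv_j\bu_j^{\mathsf T},\qquad\text{so that }\phi_0=\phi_n=0.
\]

Given complete flags $F$ in $\R^k$ and $G$ in $\R^l$, and a $k\times l$ matrix $\phi$, define a complete flag $H=H(F,\phi,G)$ in $\R^l\oplus\R^k$ by
\[
H_{l-a}=\{(\xi,\phi\xi):\xi\perp G_a\}\quad(0\leq a\leq l),\qquad H_{l+b}=H_l+F_b\quad(0\leq b\leq k).
\]
This identifies the triples $(F,\phi,G)$ with the open set of flags satisfying $H_l\cap\R^k=0$. The identification is a homeomorphism and matches rational points. Two facts follow from the definition.
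\begin{enumerate}[label=(\roman*)]
\item The flags $H(F,\phi,G)$ and $H(F',\phi',G')$ agree in all dimensions other than $l$ if and only if $F=F'$, $G=G'$ and $\phi'-\phi\in F_1\otimes G_1$.
\item They agree in dimension $l$ if and only if $\phi=\phi'$. In that case, their relative position determines those of $(F,F')$ and $(G,G')$.
\end{enumerate}

Apply Lemma~\ref{lem:closed} to the closed sequence
\[
\dots,\ H(F^i,\phi_{i-1},G^i),\ H(F^i,\phi_i,G^i),\ H(F^{i+1},\phi_i,G^{i+1}),\ \dots
\]
By (i) and (ii), a sufficiently close approximation has the same form, for rational data $\widetilde F^i,\widetilde\phi_i,\widetilde G^i$ with $\widetilde\phi_n=\widetilde\phi_0$. The pairs $(\widetilde F^i,\widetilde F^{i+1})$ and $(\widetilde G^i,\widetilde G^{i+1})$ have the original relative positions. The difference $\widetilde\phi_i-\widetilde\phi_{i-1}$ lies in $\widetilde F_1^i\otimes\widetilde G_1^i$, and it vanishes exactly when $\bv_i=0$ or $\bu_i=0$.

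We can therefore choose rational vectors $\widetilde\bv_i\in\widetilde F_1^i$ and $\widetilde\bu_i\in\widetilde G_1^i$, close to $\bv_i$ and $\bu_i$ and zero exactly when those are zero, such that
\[
\widetilde\phi_i-\widetilde\phi_{i-1}=(-1)^i\,\widetilde\bv_i\widetilde\bu_i^{\mathsf T}.
\]
Summing over $i$ shows that the resulting subspaces $\widetilde V,\widetilde U$ satisfy the equation in \eqref{eq:orth}.

It remains to show that they lie in the right cells. For $i\leq j<i+n$, let $r(i,j)$ be the rank of $\bv_i,\dots,\bv_j$, and put $r(i+1,i)=0$. Then
\[
F^i_{r(i,j)}=F^i_{r(i,i)}+F^{i+1}_{r(i+1,j)}.
\]
This identity depends only on the relative position of $(F^i,F^{i+1})$, so it also holds for the flags $\widetilde F^i$. By induction on $j-i$, the vectors $\widetilde\bv_i,\dots,\widetilde\bv_j$ span $\widetilde F^i_{r(i,j)}$. Thus $\widetilde V$ has the same rank as $M$ on every cyclic interval. By Proposition~\ref{prop:known}(4), we have $\widetilde V\in\Pi_M$ once the approximation is close enough. In the same way, $\widetilde U\in\Pi_{N^*}$.
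\end{proof}

\begin{remark}
This proof gives no bound on the size of a rational realization, and we do not know whether nonemptiness of $\cR(M,N)$ lies in NP. In Theorem~\ref{thm:formula}, the difference $\rk(N)-\rk(M)$ grows with the formula. We also do not know which homotopy types occur when this difference is bounded.
\end{remark}

\end{document}
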